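\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\codim}{\operatorname{codim}}

\title{The sharp Hibi--Li inequality follows from a product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fourier proved that the chain polytope of an $n$-element poset has at least as
many $k$-dimensional faces as its order polytope, as Hibi and Li had
conjectured. Building on that proof, Goel showed that the surplus is at least
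$\binom{n-3}{k-2}$ if the poset contains the five-element poset $X$, and that
this bound is sharp. We give a short proof of both theorems from textbook facts
about polytopes. Like Fourier, we change one coordinate at a time. The new point
is that the gain in faces at each step is a sum of products of two factors with
nonnegative coefficients. This factorization holds because the intermediate
polytopes have $0/1$ vertices. The inequality, the lower bound and its sharpness
are all read off from it.
\end{abstract}

{\small\noindent\textit{Keywords:} Hibi--Li conjecture, order polytope, chain
polytope, chain-order polytope, face polynomial.\par}

\section{Introduction}\label{sec:intro}
This paper simplifies the recent solution of a conjecture of Hibi and Li. The
conjecture compares Stanley's order polytope $\OO(P)$ and chain polytope
$\CC(P)$ of a poset $P$ with $n$ elements \cite{Stanley}. Write $f_k(Q)$ for the
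number of $k$-dimensional faces of a polytope $Q$, counting $Q$ itself, and
$F_Q=\sum_{k\geq0}f_k(Q)t^k$ for its \emph{face polynomial}.

\begin{conjecture}[{\cite[Conjecture~2.4]{HL}}]\label{conj:HL}
Let $1\leq k\leq n-1$. Then \textup{(a)} $f_k(\OO(P))\leq f_k(\CC(P))$, and
\textup{(b)} equality is possible only if $\OO(P)$ and $\CC(P)$ are unimodularly
equivalent.
\end{conjecture}

The answer involves the poset $X$, which consists of two incomparable pairs
$\{a,b\}$ and $\{g,h\}$ and a \emph{center} $c$ with $a,b<c<g,h$. A \emph{copy}
of $X$ in $P$ is an induced subposet isomorphic to $X$. If there is one, $P$
\emph{contains} $X$.

Part (a) was first established for facets \cite{HL}, for edges \cite{HLSS}, for
two-dimensional faces \cite{FLM} and for special classes of posets
\cite{AFJ,FHL}. Fourier \cite[Theorem~1.1]{Fourier} then proved it in general.
Taking two of Fourier's results as input, Goel \cite[Theorem~4.1]{Goel} proved
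that
\[
F_{\CC(P)}-F_{\OO(P)}\geq t^2(1+t)^{n-3}\qquad\text{if $P$ contains $X$,}
\]
coefficient by coefficient, and that equality occurs for every $n\geq5$. Our
main purpose is to reprove this result (Theorem~\ref{thm:main}) without that
input. It implies part (b) for $k\geq2$, which Fourier obtained independently
\cite[Theorem~8.2]{Fourier}. We thus also recover the full answer to the
conjecture, as assembled in \cite[Theorem~1.2]{Goel}.

\begin{theorem}\label{thm:resolution}
Every poset $P$ with $n\geq2$ elements has the following properties.
\begin{enumerate}
\item[(a)] $f_k(\OO(P))\leq f_k(\CC(P))$ for all $k$.
\item[(b)] For each $k$ with $2\leq k\leq n-1$, equality in \textup{(a)} is
equivalent to the unimodular equivalence of $\OO(P)$ and $\CC(P)$.
\item[(c)] For $k=1$ equality always holds \textup{\cite{HLSS}}, but the
polytopes are not unimodularly equivalent when $P$ contains $X$. So
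Conjecture~\ref{conj:HL}\textup{(b)} is false for $k=1$.
\end{enumerate}
\end{theorem}

\paragraph{Outline of the proof.}
We use Fourier's sequence of $n$ steps from $\OO(P)$ to $\CC(P)$. Each step
replaces the fibers $[L,U]$ over a base polytope $B$ by the fibers $[0,U-L]$,
where $L$ is a maximum and $U$ a minimum of affine functions. The relative
interior of a face $E$ of $B$ splits into $L$-cells, according to which
functions attain the maximum, and likewise into $U$-cells. The proofs in
\cite{Fourier,Goel} analyze how these two partitions meet near a point.

We observe that they are \emph{independent}: every $L$-cell meets every
$U$-cell, and the codimensions add (Lemma~\ref{lem:indep}). The reason is that
$L=0$ or $U=1$ at each vertex. If a point is written as a convex combination of
vertices, its $L$-cell and its $U$-cell therefore depend on disjoint sets of
coefficients. It follows that the gain over $E$ is exactly
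$t^{\dim E}(\lambda_E-1)(\mu_E-1)$, where $\lambda_E$ and $\mu_E$ count the two
kinds of cells by codimension (Proposition~\ref{prop:product}). From then on $L$
and $U$ can be treated separately. Table~\ref{tab:compare} shows which arguments
this replaces.

\begin{table}[htb]
\centering\small
\caption{The earlier proof and the present one.}\label{tab:compare}
\vspace{2pt}
\begin{tabular}{@{}p{0.18\textwidth}p{0.42\textwidth}p{0.33\textwidth}@{}}
\toprule
Step & Earlier argument & Argument here\\
\midrule
Codimensions add & Transfer map, clipping and conormal spaces
\cite[Section~5]{Fourier}. & Functions supported on disjoint sets of vertices.\\
\addlinespace
No face number decreases & An injection for lower-dimensional cells, and
connectivity of a bipartite graph for the others \cite[Lemma~4.3]{Fourier}.
& Both factors are nonnegative.\\
\addlinespace
Gain over one face & Three counts at a crossing of two walls
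\cite[Lemma~4.2]{Goel}. & A non-affine function gives a factor of at least
$1+t^{-1}$.\\
\addlinespace
Gain over all larger faces & A local product structure and a generic crossing in
each face \cite[Lemmas~4.5 and~4.6]{Goel}. & A non-affine function remains
non-affine on a larger set.\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients are borrowed, although we prove them all. The description of
the fibers, the count of faces over each face of $B$, and the additivity of
codimensions for cells that meet are Fourier's. The face $E_0$ of
Section~\ref{sec:gap}, the summation over the faces containing it, and the
extremal posets are Goel's. To our knowledge, the fact that all pairs of cells
meet and the resulting product formula are new; we have not seen the expanded
version announced in \cite{Goel}. Fourier also treats marked posets, which we do
not.

Theorem~\ref{thm:main} and parts (a) and (b) of Theorem~\ref{thm:resolution}
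rely only on the general facts recalled in Section~\ref{sec:defs}. For the
number of edges in part (c) we quote \cite{HLSS}, as \cite{Goel} does.

\section{Preliminaries}\label{sec:defs}
\paragraph{Notation.}
For Laurent polynomials in $t$, the relation $A\geq A'$ means that $A-A'$ has no
negative coefficient. We adjoin to $P$ a greatest element $\hat1$. For
$x\in\mathbb R^P$ and $K\subseteq P$ we put $x_{\hat1}=1$ and
$x(K)=\sum_{p\in K}x_p$. Chains may be empty, and $K<r$ means that $p<r$ for all
$p\in K$.

\paragraph{Faces.}
All faces below are nonempty, and $E^\circ$ denotes the relative interior of
$E$. We need four standard facts. For the first three, see
\cite[Chapter~2, especially Theorem~2.7]{Ziegler} and \cite[Theorem~6.9]{Rock}.
\begin{enumerate}
\item[(F1)] Let a polytope be given by a finite list of affine inequalities.
Group its points into classes according to which inequalities are tight. These
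classes are the relative interiors of its faces.
\item[(F2)] For a polytope $E$, the set $E^\circ$ consists of the convex
combinations of all vertices of $E$ with positive coefficients. Hence an affine
function that is nonnegative on $E$ is either zero on $E$ or positive on
$E^\circ$.
\item[(F3)] A face $E\neq Q$ of a polytope $Q$ lies in a facet $D$. As intervals
of the face lattice are atomic, $E$ also lies in a face of dimension $\dim E+1$
that is not contained in $D$.
\item[(F4)] Deleting finitely many proper affine subspaces from an open convex
set leaves a dense subset. This subset is connected if the subspaces have
codimension at least $2$.
\end{enumerate}

\paragraph{Order and chain polytopes.}
The two polytopes of \cite{Stanley} are
\begin{align*}
\OO(P)&=\{x\in[0,1]^P: x_r\leq x_s\text{ for all }r<s\},\\
\CC(P)&=\{x\in[0,1]^P: x(K)\leq1\text{ for all chains }K\subseteq P\}.
\end{align*}
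Polytopes in $\mathbb R^n$ are \emph{unimodularly equivalent} if a map
$x\mapsto Mx+w$ with $M\in\mathrm{GL}_n(\mathbb Z)$ and $w\in\mathbb Z^n$
carries one onto the other. Their face polynomials then agree.

\section{Chain-order polytopes and the product formula}\label{sec:product}
\paragraph{Chain-order polytopes.}
Let $I$ be an order ideal of $P$, and let $J=(P\cup\{\hat1\})\setminus I$. The
\emph{chain-order polytope} $\OO_I(P)\subseteq\mathbb R^P$ of \cite{FF,FFLP} is
the solution set of
\begin{equation}\label{eq:def}
x_p\geq0\ \ (p\in I),\qquad
x(K)\leq x_r\ \ (K\subseteq I\text{ a chain},\ K<r\in J),\qquad
x_r\leq x_s\ \ (r<s\text{ in }J).
\end{equation}
It equals $\OO(P)$ for $I=\varnothing$ and $\CC(P)$ for $I=P$. The next lemma is
known \cite{FF,FFLP}. Its proof is the level-set decomposition behind Stanley's
transfer map, of which Fourier's clipping \cite[Lemma~5.1]{Fourier} is another
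form.

\begin{lemma}\label{lem:01}
The set $\OO_I(P)$ is a polytope of dimension $n$ with vertices in $\{0,1\}^P$.
\end{lemma}
\begin{proof}
Let $x\in\OO_I(P)$. For $p\in I$, let $m_p$ be the maximum of $x(K)$ over the
chains $K<p$. Define intervals $H_p=(m_p,m_p+x_p]$ for $p\in I$ and
$H_r=(0,x_r]$ for $r\in J$. For $p\in I$, the number $m_p+x_p$ is the sum of $x$
over a chain in $I$ with top element $p$. So it is at most $m_s$ if $p<s\in I$,
and at most $x_s$ if $p<s\in J$. Hence the intervals of a chain $K\subseteq I$
are disjoint, and they lie in $H_r$ if $K<r\in J$. Also $H_r\subseteq H_s$ for
$r<s$ in $J$, and all the intervals lie in $H_{\hat1}=(0,1]$. Therefore, for
$0<\theta\leq1$, the indicator vector $v^\theta$ of $\{p\in P:\theta\in H_p\}$
satisfies \eqref{eq:def}. Thus $x=\int_0^1v^\theta\,d\theta$ is a convex
combination of $0/1$ points of $\OO_I(P)$.

The dimension is $n$ because all of \eqref{eq:def} is strict when $x$ is
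positive and strictly increasing on $J$, and positive and small enough on $I$.
\end{proof}

\paragraph{Switching one coordinate.}
Let $q$ be a minimal element of $P\setminus I$. As in \cite{Goel}, the step from
$Q=\OO_I(P)$ to $Q'=\OO_{I\cup\{q\}}(P)$ is called the \emph{switch} of $q$.
Switching the elements in the order of any linear extension leads from $\OO(P)$
to $\CC(P)$. The \emph{base} of the switch is the $(n-1)$-dimensional polytope
$B=\OO_I(P\setminus\{q\})$. Consider two nonempty sets of affine functions on
$B$,
\[
\LL=\{x(K):K\text{ a chain},\ K<q\},\qquad \UU=\{x_r:q<r\leq\hat1\},
\]
and put $L=\max\LL$ and $U=\min\UU$, pointwise. The elements below $q$ lie in
$I$ and those above $q$ lie in $J$, so \eqref{eq:def} gives
$0\leq L\leq U\leq1$ on $B$.

Write $z$ for the coordinate of $q$. For both $Q$ and $Q'$, the inequalities
\eqref{eq:def} without $z$ are those of $B$. The chains of $I\cup\{q\}$ through
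$q$ are the sets $K\cup\{q\}$ for chains $K<q$. Listing the inequalities with
$z$, we obtain the description in \cite[Proposition~3.1]{Fourier}:
\begin{equation}\label{eq:fibers}
\begin{aligned}
Q&=\{(x,z):x\in B,\ \ \ell(x)\leq z\leq u(x)
   \text{ for all }\ell\in\LL,\ u\in\UU\},\\
Q'&=\{(x,z):x\in B,\ \ 0\leq z\leq u(x)-\ell(x)
   \text{ for all }\ell\in\LL,\ u\in\UU\}.
\end{aligned}
\end{equation}

\paragraph{Cells.}
For $x\in B$, let $\LL_x=\{\ell\in\LL:\ell(x)=L(x)\}$ and
$\UU_x=\{u\in\UU:u(x)=U(x)\}$. Fix a face $E$ of $B$. Grouping the points
$x\in E^\circ$ by the set $\LL_x$ partitions $E^\circ$ into the
\emph{$L$-cells} of $E$. Grouping them by $\UU_x$ gives the \emph{$U$-cells}.

For an $L$-cell $S$, choose $x\in S$, and let $W_S$ be the vector space of
affine functions on $\aff E$ spanned by the differences $\ell-\ell'$ with
$\ell,\ell'\in\LL_x$. Within the common zero set of $W_S$, the nonempty set $S$
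is given by strict inequalities. So its codimension in $\aff E$ is
$\codim S=\dim W_S$. Define $W_T$ for a $U$-cell $T$ in the same way. For the
same reason $\codim T=\dim W_T$, and $\codim(S\cap T)=\dim(W_S+W_T)$ if
$S\cap T\neq\varnothing$.

\begin{lemma}\label{lem:indep}
Every $L$-cell $S$ of $E$ meets every $U$-cell $T$ of $E$, and
\[
\codim(S\cap T)=\codim S+\codim T.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:01} applied to $B$, the vertices of $E$ split into a set $V_0$
on which $U=0$ and a set $V_1$ on which $U=1$. All $\ell\in\LL$ equal $0$ on
$V_0$, as $0\leq\ell\leq U$. All $u\in\UU$ equal $1$ on $V_1$, as
$U\leq u\leq1$. Hence
\begin{equation}\label{eq:support}
\ell-\ell'=0\text{ on }V_0\quad(\ell,\ell'\in\LL),\qquad
u-u'=0\text{ on }V_1\quad(u,u'\in\UU).
\end{equation}
Take $x=\sum\alpha_vv\in S$ and $y=\sum\beta_vv\in T$, written as positive
convex combinations of the vertices of $E$. Put
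\[
w=\frac1\sigma\Bigl(\sum_{v\in V_1}\alpha_vv+\sum_{v\in V_0}\beta_vv\Bigr),
\qquad\text{where }\sigma=\sum_{v\in V_1}\alpha_v+\sum_{v\in V_0}\beta_v>0.
\]
Then $w\in E^\circ$ by (F2), and \eqref{eq:support} gives
\[
(\ell-\ell')(w)=\tfrac1\sigma(\ell-\ell')(x),\qquad
(u-u')(w)=\tfrac1\sigma(u-u')(y).
\]
So $\LL_w=\LL_x$ and $\UU_w=\UU_y$, that is, $w\in S\cap T$. By
\eqref{eq:support}, a function in $W_S\cap W_T$ vanishes at all vertices of $E$
and is therefore zero. Hence $\dim(W_S+W_T)=\dim W_S+\dim W_T$.
\end{proof}

\paragraph{The product formula.}
Summing over the $L$-cells $S$ and the $U$-cells $T$ of $E$, put
\[
\lambda_E=\sum_St^{-\codim S},\qquad \mu_E=\sum_Tt^{-\codim T}.
\]
The $L$-cells of codimension $0$ are open in $\aff E$, and their union is dense
in $E$ by (F4). If $L$ is affine on $E$, then (F2), applied to each $L-\ell$,
shows that $E^\circ$ is the only $L$-cell. Thus
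\begin{equation}\label{eq:basic}
\lambda_E\geq1,\qquad\text{and}\qquad\lambda_E=1\text{ if $L$ is affine on $E$.}
\end{equation}
The same statements hold for $\mu_E$ and $U$.

\begin{proposition}\label{prop:product}
Every switch satisfies
\[
F_{Q'}-F_Q=\sum_{E\text{ a face of }B}t^{\dim E}(\lambda_E-1)(\mu_E-1),
\]
and every summand has nonnegative coefficients.
\end{proposition}
\begin{proof}
We count the faces of $Q$ and $Q'$ by counting the classes of (F1) for the
systems \eqref{eq:fibers}. Both systems include the inequalities of $B$, so each
class lies over a single set $E^\circ$. Fix $E$ and let $e=\dim E$.

Suppose that $L=U$ at some point of $E^\circ$. Then some $u-\ell$ vanishes
there, and (F2) gives $\ell=L=U=u$ on $E$. By \eqref{eq:basic},
$\lambda_E=\mu_E=1$, so $\LL_x$ and $\UU_x$ are constant on $E^\circ$. Each of
$Q$ and $Q'$ then has one class over $E^\circ$, of dimension $e$. So $E$
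contributes $0$ to both sides.

Otherwise $L<U$ on $E^\circ$. In each polytope, the points over $E^\circ$ at
which no inequality with $z$ is tight form one class, of dimension $e+1$. These
two classes cancel. The remaining points are endpoints of fibers, and their
classes are graphs of affine functions, as follows.
\begin{center}
\begin{tabular}{@{}lllll@{}}
\toprule
& Endpoint & Tight inequalities with $z$ & One class over & Contribution\\
\midrule
$Q$ & $z=L$ & indexed by $\LL_x$ & each $L$-cell $S$ & $t^e\lambda_E$\\
$Q$ & $z=U$ & indexed by $\UU_x$ & each $U$-cell $T$ & $t^e\mu_E$\\
$Q'$ & $z=0$ & $z\geq0$ & $E^\circ$ & $t^e$\\
$Q'$ & $z=U-L$ & indexed by $\LL_x\times\UU_x$ & each $S\cap T$
   & $t^e\lambda_E\mu_E$\\
\bottomrule
\end{tabular}
\end{center}
The last row uses Lemma~\ref{lem:indep} and the fact that the nonempty product
$\LL_x\times\UU_x$ determines its factors. So $E$ contributes
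$t^e(1+\lambda_E\mu_E-\lambda_E-\mu_E)$ to $F_{Q'}-F_Q$, as claimed.
Nonnegativity follows from \eqref{eq:basic}.
\end{proof}

\section{The lower bound}\label{sec:gap}
\begin{theorem}[{Goel \cite[Theorem~4.1]{Goel}}]\label{thm:main}
Every poset $P$ with $n$ elements that contains $X$ satisfies
\[
F_{\CC(P)}-F_{\OO(P)}\geq t^2(1+t)^{n-3}.
\]
For every $n\geq5$, equality holds for at least one such poset.
\end{theorem}

This section proves the inequality. The second assertion is
Proposition~\ref{prop:sharp}.

\subsection{A bound for each factor}
\begin{lemma}\label{lem:factor}
If $L$ is not affine on a face $E$ of $B$, then $\lambda_E-1\geq1+t^{-1}$. The
same holds for $U$ and $\mu_E$.
\end{lemma}
\begin{proof}
The function $L$ is continuous and is affine on each cell, and the union of the
open cells is dense in $E$. So there are at least two open cells. Delete from
$E^\circ$ the affine hulls of the cells of codimension at least $2$. By (F4),
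the remainder is connected and meets every open cell. Hence the open cells,
being disjoint, do not cover it. An uncovered point of the remainder lies in a
cell of codimension $1$. Thus $\lambda_E\geq2+t^{-1}$. The proof for $U$ is
identical.
\end{proof}

\subsection{The face \texorpdfstring{$E_0$}{E0}}
The following construction is taken from \cite[Section~4.2]{Goel}.

\begin{lemma}\label{lem:E0}
If $P$ contains $X$, then the base of some switch has a $4$-dimensional face
$E_0$ on which neither $L$ nor $U$ is affine.
\end{lemma}
\begin{proof}
Let $q$ be maximal among the centers of copies of $X$, and let $a,b<q$ be
incomparable. The nonempty set $\{r\in P:r>q\}$ has no least element, since such
an element would be a larger center. So it has two distinct minimal elements $g$
and $h$. Consider the switch of $q$ with $I=\{p\in P:p\not\geq q\}$. As $B$ lies
in the unit cube, the equations
\[
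x_p=0\quad(p\in I\setminus\{a,b\}),\qquad x_r=1\quad(r>q,\ r\neq g,h)
\]
define a face $E_0$ of $B$. No chain contains both $a$ and $b$, and no element
of $J\setminus\{q\}$ lies below $g$ or $h$. So on $E_0$ the inequalities of $B$
reduce to
\[
0\leq x_p\leq x_r\leq1\qquad(p\in\{a,b\},\ r\in\{g,h\}).
\]
These are strict at $(x_a,x_b,x_g,x_h)=(\frac14,\frac14,\frac34,\frac34)$, so
$\dim E_0=4$. On $E_0$ we have $L=\max(x_a,x_b)$ and $U=\min(x_g,x_h)$, and
neither is affine near that point.
\end{proof}

\subsection{Counting the faces that contain \texorpdfstring{$E_0$}{E0}}
The next lemma is a form of the classical fact that simplices have the fewest
faces; compare \cite[Lemma~4.7]{Goel}.

\begin{lemma}\label{lem:count}
If $G$ is a $d$-dimensional face of a $(d+m)$-dimensional polytope, then the
faces $E\supseteq G$ satisfy $\sum_Et^{\dim E}\geq t^d(1+t)^m$.
\end{lemma}
\begin{proof}
This is clear for $m=0$. For $m>0$, (F3) provides a facet $D\supseteq G$ and a
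$(d+1)$-dimensional face $G'\supseteq G$ not contained in $D$. The faces between
$G$ and $D$ and the faces containing $G'$ form disjoint families. By induction
on $m$, they contribute at least $t^d(1+t)^{m-1}$ and $t^{d+1}(1+t)^{m-1}$,
respectively.
\end{proof}

\subsection{Adding up the gains}
\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
Take $I$, $q$ and $E_0$ from Lemma~\ref{lem:E0}. Switch the elements of $P$
along a linear extension that lists $I$ first and $q$ next. By
Proposition~\ref{prop:product}, $F_{\CC(P)}-F_{\OO(P)}$ is a sum of nonnegative
terms, one for each switch and each face of its base. Keep only the terms of the
switch of $q$ with $E\supseteq E_0$. Neither $L$ nor $U$ is affine on such a
face, because neither is affine on $E_0$. Since $\dim B=n-1$,
Lemmas~\ref{lem:factor} and~\ref{lem:count} give
\[
F_{\CC(P)}-F_{\OO(P)}\geq(1+t^{-1})^2\sum_{E\supseteq E_0}t^{\dim E}
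\geq(1+t^{-1})^2\,t^4(1+t)^{n-5}=t^2(1+t)^{n-3}.\qedhere
\]
\end{proof}

\section{Sharpness and the equality case}\label{sec:sharp}
We first dispose of the switches of elements that are not centers. The two maps
used for this also appear in \cite[Section~7]{Fourier}.

\begin{lemma}\label{lem:trivial}
If $q$ is not the center of a copy of $X$, then the polytopes $Q$ and $Q'$ of
any switch of $q$ are unimodularly equivalent.
\end{lemma}
\begin{proof}
Either the elements below $q$ form a chain $K$, or the elements above $q$,
including $\hat1$, form a chain with a least element $r$. In the first case
$L=x(K)$ on $B$, and $(x,z)\mapsto(x,z-x(K))$ maps $Q$ onto $Q'$ by
\eqref{eq:fibers}. In the second case $U=x_r$ on $B$, and
$(x,z)\mapsto(x,x_r-z)$ does so.
\end{proof}

\begin{proposition}[{\cite[Proposition~5.2]{Goel}}]\label{prop:sharp}
For $n\geq5$, form $P_n$ by placing a chain $D$ of $n-5$ elements below all of
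$X$. Then $F_{\CC(P_n)}-F_{\OO(P_n)}=t^2(1+t)^{n-3}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:trivial}, only the switch of $c$ can change the face
polynomial. Its base is given by $x_d\geq0$ for $d\in D$ and by the eight
inequalities
\[
x_p\geq0,\qquad x_r\leq1,\qquad x(D)+x_p\leq x_r
\qquad(p\in\{a,b\},\ r\in\{g,h\}).
\]
Here $L=x(D)+\max(x_a,x_b)$ and $U=\min(x_g,x_h)$. If one of the eight is tight
on a face $E$, then $L$ or $U$ is affine on $E$. Indeed, $x_a=0$ gives
$L=x(D)+x_b$, while $x_g=1$ gives $U=x_h$, and $x(D)+x_a=x_g$ gives $L=U=x_g$;
the other cases are symmetric. By \eqref{eq:basic}, such faces contribute
nothing in Proposition~\ref{prop:product}.

By (F1), any other face $E$ is determined by the set $Z$ of those $d\in D$ with
$x_d>0$ on $E^\circ$. Every $Z\subseteq D$ occurs, with $\dim E=4+|Z|$: take the
point with $(x_a,x_b,x_g,x_h)=(\frac14,\frac14,\frac34,\frac34)$, with $x_d$
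small and positive on $Z$, and with $x_d=0$ on $D\setminus Z$. The $L$-cells of
$E$ are given by the sign of $x_a-x_b$, and the $U$-cells by the sign of
$x_g-x_h$. In both cases all three signs occur near that point, so
$\lambda_E=\mu_E=2+t^{-1}$. The total gain is
\[
\sum_{Z\subseteq D}t^{4+|Z|}(1+t^{-1})^2=t^2(1+t)^{n-3}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. In the next statement, the
equivalence of (ii) and (iii) is the criterion of Hibi and Li
\cite[Theorem~2.1]{HL}, which we obtain along the way.

\begin{corollary}\label{cor:equality}
Fix $k$ with $2\leq k\leq n-1$. Then these conditions are equivalent:
\textup{(i)}~$f_k(\OO(P))=f_k(\CC(P))$; \textup{(ii)}~$P$ has no copy of $X$;
\textup{(iii)}~$\OO(P)$ is unimodularly equivalent to $\CC(P)$.
\end{corollary}
\begin{proof}
A copy of $X$ forces $f_k(\CC(P))-f_k(\OO(P))\geq\binom{n-3}{k-2}>0$ by
Theorem~\ref{thm:main}, so (i) implies (ii). Lemma~\ref{lem:trivial}, applied
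along a linear extension, shows that (ii) implies (iii). Finally, (iii) implies
(i) because affine bijections preserve face numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
For (a), apply Proposition~\ref{prop:product} along a linear extension. Part (b)
is contained in Corollary~\ref{cor:equality}. For (c), Hibi, Li, Sahara and
Shikama \cite[Theorem~2.1]{HLSS} proved that $f_1(\OO(P))=f_1(\CC(P))$ for every
finite poset. If $P$ contains $X$, then $n\geq5$, and
Corollary~\ref{cor:equality} with $k=2$ rules out a unimodular equivalence.
\end{proof}

\end{document}
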